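\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}

\newcommand{\OO}{\mathcal O}
\newcommand{\AAA}{\mathcal A}
\newcommand{\GG}{\mathcal G}
\newcommand{\HC}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\SC}{\mathcal S}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Picent}{\operatorname{Picent}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HHint}{\operatorname{HH}^1_{\mathrm{int}}}
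\newcommand{\length}{\operatorname{length}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\va}{\mathsf a}
\newcommand{\vb}{\mathsf b}
\newcommand{\vc}{\mathsf c}

\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem*{question}{Question}

\title{The dimension and the components of the Picard group of an order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\OO$ be a complete discrete valuation ring of characteristic zero with algebraically closed residue field $k$ of characteristic $p>0$, and let $\Lambda$ be an $\OO$-order in a separable algebra. We prove that the dimension of the algebraic group $\Pic_\OO(\Lambda)$ equals the length of the module of integrable classes in $\HH^1(\Lambda)$, and that every affine algebraic group over $k$ occurs as such a Picard group. If $\HH^1(\Lambda)=0$, we obtain the sharp bound $|\Pic_\OO(\Lambda)|\leq(\rank_\OO\Lambda)!$. In particular, the order of the Picard group of a block is bounded explicitly in terms of its Cartan matrix.
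\end{abstract}

\maketitle

\section{Introduction}

Fix a $p$-modular system $(K,\OO,k)$ in which $\OO$ is complete, possibly ramified, and $k$ is algebraically closed. Eisele \cite{EiselePicard} proved that the outer automorphism group and the Picard group of an $\OO$-order $\Lambda$ in a separable $K$-algebra are algebraic groups over $k$, and suggested that their infinitesimal structure should be related to the Hochschild cohomology group $\HH^1(\Lambda)$. In \cite{EiseleGeometry} he showed, for unramified $\OO$, that $\Pic_\OO(\Lambda)$ is finite if $\HH^1(\Lambda)=0$. This applies to blocks of finite groups, and it settled a question raised in \cite{BKL}. A second proof of finiteness, over $W(\bar{\mathbb F}_p)$, is contained in the recent preprint \cite{OpenAI} on Donovan's conjecture. These results give no bound on the order of the group, and they leave open what happens when $\HH^1(\Lambda)\neq 0$.

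\begin{question}
Which algebraic groups occur as $\Pic_\OO(\Lambda)$, and how is the size of $\Pic_\OO(\Lambda)$ determined by $\HH^1(\Lambda)$?
\end{question}

Call a derivation $\delta$ of $\Lambda$ \emph{integrable} if $\Lambda[[t]]$ has an $\OO[[t]]$-algebra automorphism of the form $\id+t\delta+t^2(\cdots)$. The classes of the integrable derivations form an $\OO$-submodule $\HHint(\Lambda)$ of $\HH^1(\Lambda)$. Our first result computes the dimension of the Picard group. It also replaces separability by the weakest possible hypothesis.

\begin{thm}[see Lemma~\ref{lemma level} and Theorem~\ref{thm dimension}]\label{main dimension}
Let $\Lambda$ be an $\OO$-order. The map $\Out_\OO(\Lambda)\to\Out_\OO(\Lambda/p^m\Lambda)$ is injective for large $m$ if and only if $\HH^1(K\Lambda)=0$. In that case $\Out_\OO(\Lambda)$ and $\Pic_\OO(\Lambda)$ are affine algebraic groups over $k$, and
$$
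\dim\Pic_\OO(\Lambda)=\dim\Out_\OO(\Lambda)=\length_\OO\HHint(\Lambda).
$$
In particular, $\Pic_\OO(\Lambda)$ is finite if and only if every integrable derivation of $\Lambda$ is inner.
\end{thm}

The algebraic structure is the one from \cite{EiselePicard}. It involves a choice of $m$, and different choices are related by bijective homomorphisms. We therefore treat bijective homomorphisms of algebraic groups as isomorphisms, that is, we work with perfect algebraic groups in the sense of \cite{Serre}. This does not affect dimensions or component groups.

One would like to replace $\HHint$ by $\HH^1$ in Theorem~\ref{main dimension}, or at least to have a converse to the finiteness theorem of \cite{EiseleGeometry}. Both are impossible, whatever $\OO$ is. This follows from our second result, which answers the first half of the question.

\begin{thm}[see Theorem~\ref{thm realisation}]\label{main realisation}
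For every affine group scheme $H$ of finite type over $k$ there is an $\OO$-order $\Lambda$ in a full matrix algebra over $K$ such that
$$
\Pic_\OO(\Lambda)=\Out_\OO(\Lambda)\cong H_{\mathrm{red}}\qquad\textrm{and}\qquad \HH^1(\Lambda)\cong\Lie(H).
$$
\end{thm}

For $H=\mu_p$ this is an order with trivial Picard group and $\HH^1(\Lambda)\cong k$. However, the formula with $\HH^1$ does hold when $p$ is large compared to the rank of $\Lambda$, and the converse does hold after a ramified extension.

\begin{thm}[see Theorems~\ref{thm base change} and~\ref{thm components}]\label{main bounds}
Let $\Lambda$ be an $\OO$-order of rank $n$ in a separable $K$-algebra.
\begin{enumerate}
\item If $\HH^1(\Lambda)=0$, then $|\Pic_\OO(\Lambda)|\leq n!$. This bound is attained for every $n$.
\item If $p>n^{n/2}$, then $\Pic_\OO(\Lambda)$ has dimension $\length_\OO\HH^1(\Lambda)$ and at most $n!$ connected components.
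\item Let $\OO'$ be the valuation ring of any finite extension of $K$ of degree at least $n$. Then $\Pic_{\OO'}(\OO'\otimes_\OO\Lambda)$ is finite if and only if $\HH^1(\Lambda)=0$.
\end{enumerate}
\end{thm}

The bound of $n!$ components holds whenever all derivations are integrable. We have not been able to decide whether it holds for all orders in separable algebras. For a block $B$ we obtain $|\Pic_\OO(B)|\leq c(B)!$, where $c(B)$ is the sum of the Cartan invariants (Corollary~\ref{corollary blocks}). The same method makes \cite[Theorem A]{EiseleGeometry} effective: a $K\Lambda$-module of dimension $N$ contains at most $N^{N^2-1}$ isomorphism classes of rigid lattices (Theorem~\ref{thm rigid}).

Several of the ideas we use have precedents. Over a field, integrable derivations go back to Gerstenhaber \cite{Gerstenhaber}, and their relation to the smoothness of automorphism group schemes is studied in \cite{FGM}; see also \cite{BriggsRubio}. Over $\OO$, we find that the role of the reduced automorphism group is taken by the group smoothening of \cite{BLR}. The comparison of a dimension with the length of a cokernel of Lie algebras follows Liu, Lorenzini and Raynaud \cite[Theorem 2.1]{LLR}. Cutting orbits by a linear slice and applying Hensel's lemma is the method of \cite[Section 3]{OpenAI}; we use a single slice for all orbits, so that B\'ezout's theorem counts them. Finally, the linear algebra behind Theorem~\ref{main realisation} is a variant of that in \cite{GordeevPopov} and \cite{Milne}, where algebraic groups are realised as automorphism groups of non-associative algebras.

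\section{A smooth model for $\Aut_\OO(\Lambda)$}

Throughout the article $\pi$ is a uniformiser of $\OO$, and $e$ is defined by $p\OO=\pi^e\OO$. An $\OO$-order is an $\OO$-algebra which is free of finite rank as an $\OO$-module. A submodule of a free $\OO$-module is \emph{pure} if the quotient is torsion-free. For an order $\Lambda$ we write $\Der(\Lambda)$ for the module of $\OO$-linear derivations, which is pure in $\End_\OO(\Lambda)$. Then $\HH^1(\Lambda)=\Der(\Lambda)/\ad(\Lambda)$, and this commutes with flat extension of scalars. Conjugation by a unit $u$ is denoted by $\Ad(u)$.

We begin with two known results. For a smooth affine group scheme $\GG$ over $\OO$, let $\GG(\pi^j)$ be the kernel of the surjection $\GG(\OO)\to\GG(\OO/\pi^j\OO)$.

\begin{prop}[{Greenberg transform, see \cite{Greenberg} and \cite[\S 9.6]{BLR}}]\label{prop greenberg}
Let $\GG$ be a smooth affine group scheme over $\OO$ of relative dimension $d$.
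\begin{enumerate}
\item $\GG(\OO/\pi^m\OO)$ is an affine algebraic group over $k$ of dimension $md$. Reduction maps, and maps induced by homomorphisms of group schemes, are morphisms.
\item An $\OO$-module of finite length $\ell$ is a connected algebraic group of dimension $\ell$, and $\OO$-linear maps are morphisms.
\item For $1\leq j\leq m\leq 2j$ there are isomorphisms of algebraic groups
$$
\GG(\pi^j)/\GG(\pi^m)\cong\pi^j\Lie(\GG)/\pi^m\Lie(\GG),
$$
natural in $\GG$, $j$ and $m$. In particular, the kernel of $\GG(\OO/\pi^m\OO)\to\GG(k)$ is connected.
\end{enumerate}
\end{prop}

\begin{prop}[{Group smoothening, \cite[\S 7.1, Theorem 5]{BLR}}]\label{prop smoothening}
Let $\AAA$ be an affine group scheme of finite type over $\OO$ with smooth generic fibre. There are a smooth affine group scheme $\HC$ over $\OO$ and a homomorphism $\HC\to\AAA$, which is an isomorphism on generic fibres, such that every morphism from a smooth $\OO$-scheme to $\AAA$ factors uniquely through $\HC$.
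\end{prop}

Given an order $\Lambda$, let $\AAA\subseteq\GL(\Lambda)$ be its automorphism group scheme. The generic fibre of $\AAA$ is smooth because $K$ has characteristic zero. From now on $\HC$ denotes the smoothening of $\AAA$, so that $\HC(\OO)=\Aut_\OO(\Lambda)$. The map $\Lie(\HC)\to\Der(\Lambda)$ becomes an isomorphism over $K$, and we regard it as an inclusion.

The unit group scheme $\UU$ of $\Lambda$ is open in an affine space, hence smooth. Therefore $\Ad$ lifts to a homomorphism
$$
\varphi:\ \UU\longrightarrow\HC,
$$
whose differential is $\ad:\Lambda\to\Lie(\HC)$.

\begin{prop}\label{prop lie}
The integrable derivations of $\Lambda$ are exactly the elements of $\Lie(\HC)$. Hence $\HHint(\Lambda)=\Lie(\HC)/\ad(\Lambda)$.
\end{prop}
\begin{proof}
Write $\OO[\varepsilon]=\OO[t]/(t^2)$. An element $\delta\in\Lie(\HC)$ is a point of $\HC(\OO[\varepsilon])$. By smoothness it lifts to a point of $\HC(\OO[[t]])$, and the image of that point in $\AAA(\OO[[t]])$ integrates $\delta$.

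Conversely, let $\id+t\delta+t^2\beta$ be an automorphism of $\Lambda[[t]]$. Its multiplicativity is a finite system of polynomial equations over $\OO[t]$ in the matrix entries of $\beta$. Let $C$ be the henselisation of $\OO[t]$ at $(\pi,t)$, whose completion is $\OO[[t]]$. By Artin's approximation theorem \cite[Theorem 1.10]{Artin}, which applies since $\OO$ is excellent, a system over $C$ which is solvable in $\OO[[t]]$ is solvable in $C$. We obtain a multiplicative map $\alpha=\id+t\delta+t^2\beta'$ on $C\otimes_\OO\Lambda$. Its determinant is a unit, so $\alpha\in\AAA(C)$.

The ring $C$ is a filtered colimit of \'etale $\OO[t]$-algebras. Thus $\alpha$ is defined over a smooth $\OO$-algebra, and lifts to $\HC(C)$. The image of the lift in $\HC(\OO[\varepsilon])$ maps to $\id+\varepsilon\delta$, and it reduces to the identity of $\HC(\OO)=\AAA(\OO)$. Hence $\delta\in\Lie(\HC)$.
\end{proof}

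\begin{prop}[cf. \cite{FGM}]\label{prop morita}
The pair of $\OO$-modules $\HHint(\Lambda)\subseteq\HH^1(\Lambda)$ is a Morita invariant.
\end{prop}
\begin{proof}
For $C\in\{\OO[\varepsilon],\OO[[t]]\}$ let $P(C)$ be the kernel of $\Pic_C(C\otimes_\OO\Lambda)\to\Pic_\OO(\Lambda)$. A bimodule in $P(C)$ is projective as a left module and reduces to $\Lambda$, so it is free as a left module on a generator lifting $1$. It is therefore the twist of $C\otimes_\OO\Lambda$ by an automorphism which reduces to the identity. It follows that $P(\OO[\varepsilon])=\HH^1(\Lambda)$, with scalars acting by rescaling $\varepsilon$, and that $\HHint(\Lambda)$ is the image of $P(\OO[[t]])$. This description is preserved by $\OO$-linear Morita equivalences.
\end{proof}

\section{The dimension of $\Pic_\OO(\Lambda)$}

In this section $\Lambda$ is an arbitrary $\OO$-order. As in \cite[Section 2]{EiselePicard}, the group $\Out_\OO(\Lambda/\pi^m\Lambda)$ is an affine algebraic group: it is the quotient of a closed subgroup of $\GL(\Lambda/\pi^m\Lambda)$ by the image of $\UU(\OO/\pi^m\OO)$.

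If $\Lambda_0$ is the basic order of $\Lambda$, then $\Pic_\OO(\Lambda)\cong\Pic_\OO(\Lambda_0)=\Out_\OO(\Lambda_0)$. We use this isomorphism to transfer algebraic structures to $\Pic_\OO(\Lambda)$.

\begin{lemma}\label{lemma level}
Consider the map $\Out_\OO(\Lambda)\to\Out_\OO(\Lambda/\pi^m\Lambda)$.
\begin{enumerate}
\item If $\pi^c\cdot\HH^1(\Lambda)=0$, then it is injective for all $m>c+e/(p-1)$.
\item If $\HH^1(K\Lambda)\neq0$, then it is not injective for any $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $m>e/(p-1)$ and any order $\Gamma$, the series $\exp$ and $\log$ are mutually inverse bijections between $\pi^m\Gamma$ and $1+\pi^m\Gamma$.
\begin{enumerate}
\item Units of $\Lambda/\pi^m\Lambda$ lift to $\Lambda$, so an element of the kernel is represented by an automorphism $\alpha\equiv\id\pmod{\pi^m}$. We have $\log\alpha=\lim_j(\alpha^{p^j}-\id)/p^j$, which shows that $\log\alpha$ is a derivation. It lies in $\pi^m\Der(\Lambda)$, so $\log\alpha=\ad(\pi^{m-c}x)$ for some $x\in\Lambda$. Hence $\alpha=\Ad(\exp(\pi^{m-c}x))$ is inner.
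\item We may assume $m>e/(p-1)$. Choose $\delta\in\Der(\Lambda)$ which is not inner on $K\Lambda$. The automorphisms $\exp(s\pi^m\delta)$, for $s\in\OO$, are congruent to the identity modulo $\pi^m$. If they were all inner, they would form an analytic curve in the algebraic $K$-group $\Inn(K\Lambda)$, whose Lie algebra is $\ad(K\Lambda)$. Differentiating at $s=0$ gives a contradiction. \qedhere
\end{enumerate}
\end{proof}

For blocks, where $c=0$, results similar to the first part can be found in \cite[3.13]{HertweckKimmerle} and \cite[Proposition 6.1]{BKL}.

\begin{thm}\label{thm dimension}
Assume $\HH^1(K\Lambda)=0$. For all large $m$, the group $\Out_\OO(\Lambda)$ is a closed subgroup of $\Out_\OO(\Lambda/\pi^m\Lambda)$, and the resulting algebraic structure does not depend on $m$. The component group of $\Out_\OO(\Lambda)$ is that of the special fibre $\HC_k$, and
$$
\dim\Out_\OO(\Lambda)=\dim\Pic_\OO(\Lambda)=\length_\OO\HHint(\Lambda).
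$$
\end{thm}
\begin{proof}
Write $L=\Lie(\HC)$ and $Z=Z(\Lambda)$. By hypothesis $\HH^1(\Lambda)$ has finite length, so
$$
d:=\rank L=\rank\Lambda-\rank Z.
$$
Let $\ell$ be the length of $L/\ad(\Lambda)=\HHint(\Lambda)$. Choose $c$ with $\pi^c\cdot\HH^1(\Lambda)=0$, and let $r>c+e/(p-1)$ be an integer.

We first show that
\begin{equation}\label{eqn open}
\HC(\pi^{2r})\subseteq\varphi(\UU(\pi^r)).
\end{equation}
Let $j\geq 2r$ and $h\in\HC(\pi^j)$. As $\pi^cL\subseteq\ad(\Lambda)$, the class of $h$ in $\pi^jL/\pi^{j+1}L$ is represented by $\pi^{j-c}\ad(x)$ for some $x\in\Lambda$. Put $u=1+\pi^{j-c}x$, which lies in $\UU(\pi^r)$. Since $j+1\leq2(j-c)$, Proposition~\ref{prop greenberg}(3) shows that $\varphi(u)^{-1}h\in\HC(\pi^{j+1})$. We repeat this step. The product of the resulting units converges, and \eqref{eqn open} follows.

For $m\geq2r$, the algebraic group
$$
Q_m=\HC(\OO/\pi^m\OO)\,/\,\varphi(\UU(\OO/\pi^m\OO))
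$$
therefore has underlying group $\Out_\OO(\Lambda)$. The homomorphism $\HC\to\GL(\Lambda)$ induces a morphism $Q_m\to\Out_\OO(\Lambda/\pi^m\Lambda)$. It is injective by Lemma~\ref{lemma level}, so it identifies $Q_m$ with a closed subgroup. The morphisms $Q_{m+1}\to Q_m$ are bijective, which gives the independence of $m$. Both $\UU(\OO/\pi^m\OO)$ and the kernel of $\HC(\OO/\pi^m\OO)\to\HC(k)$ are connected, so $Q_m$ and $\HC_k$ have the same component group.

It remains to compute $\dim Q_{2r}$. Let $I'\subseteq I$ be the images of $\UU(\pi^r)$ and $\UU(\OO)$ in $\HC(\OO/\pi^{2r}\OO)$. By Proposition~\ref{prop greenberg}(3),
$$
I'\cong\pi^r\ad(\Lambda)/\pi^{2r}L,\qquad\textrm{so}\qquad\dim I'=rd-\ell.
$$
The kernel of $\varphi$ on $\Lambda^\times$ is $Z^\times$. By \eqref{eqn open}, a unit of $\Lambda$ thus maps into $I'$ if and only if it lies in $Z^\times\cdot\UU(\pi^r)$. Since $Z$ is pure in $\Lambda$, we get
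$$
I/I'\cong(\Lambda/\pi^r\Lambda)^\times/(Z/\pi^rZ)^\times,\qquad\textrm{so}\qquad\dim I/I'=rd.
$$
Altogether $\dim Q_{2r}=2rd-(rd-\ell)-rd=\ell$. For $\Pic_\OO(\Lambda)$, apply this to the basic order and use Proposition~\ref{prop morita}.
\end{proof}

\begin{corollary}
If $\HH^1(K\Lambda)=0$ and $a=\lceil e/(p-1)\rceil$, then
$$
\length_\OO\bigl(\pi^a\cdot\HH^1(\Lambda)\bigr)\leq\dim\Pic_\OO(\Lambda)\leq\length_\OO\HH^1(\Lambda).
$$
\end{corollary}
\begin{proof}
We have $\pi^{aj}/j!\in\OO$ for all $j$. So $\exp(t\pi^a\delta)$ integrates $\pi^a\delta$, for any derivation $\delta$.
\end{proof}

Unlike $\HH^1$, the module $\HHint$ does not commute with extension of scalars. The next theorem shows that ramification always produces integrable classes if $\HH^1$ is non-zero.

\begin{thm}\label{thm base change}
Let $\Lambda$ have rank $n$, assume $\HH^1(K\Lambda)=0$, and let $\mu$ be the minimal number of generators of $\HH^1(\Lambda)$. Let $\OO'$ be the valuation ring of an extension of $K$ of finite degree $f$, and put $\Lambda'=\OO'\otimes_\OO\Lambda$. Then
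$$
\lfloor f/n\rfloor\cdot\mu\ \leq\ \dim\Pic_{\OO'}(\Lambda')\ \leq\ f\cdot\length_\OO\HH^1(\Lambda).
$$
In particular, if $f\geq n$, then $\Pic_{\OO'}(\Lambda')$ is finite if and only if $\HH^1(\Lambda)=0$.
\end{thm}
\begin{proof}
The extension is totally ramified, so $\pi\OO'=\varpi^f\OO'$ for a uniformiser $\varpi$ of $\OO'$. The upper bound follows from Theorem~\ref{thm dimension}, as $\HH^1(\Lambda')=\OO'\otimes_\OO\HH^1(\Lambda)$.

Let $\delta$ be a derivation of $\Lambda$ with $\pi\delta=\ad(z)$ for some $z\in\Lambda$. Then $z$ is central modulo $\pi$. The central idempotents of $\Lambda/\pi\Lambda$ lift to central idempotents of $\Lambda$. After subtracting an $\OO$-linear combination of these from $z$, we may assume that $z$ is nilpotent modulo $\pi$, so that $z^n\in\pi\Lambda$.

Put $a=\lfloor f/n\rfloor$ and $w=\varpi^{-a}z$. Then $w^n\in\Lambda'$, and hence $w^j\in\varpi^{-a(n-1)}\Lambda'$ for all $j\geq0$. For $x\in\Lambda'$ we have
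$$
(1+tw)\,x\,(1+tw)^{-1}=x+t\cdot\pi\varpi^{-a}\delta(x)\cdot\sum_{j\geq0}(-tw)^j.
$$
The coefficients on the right lie in $\Lambda'$, because $\pi\varpi^{-an}\in\OO'$. So conjugation by $1+tw$ is an automorphism of $\Lambda'[[t]]$, and it integrates $\pi\varpi^{-a}\delta$.

The classes of the derivations $\delta$ considered here form the socle $(\OO/\pi\OO)^\mu$ of $\HH^1(\Lambda)$. They span a submodule $(\OO'/\pi\OO')^\mu$ of $\HH^1(\Lambda')$. We have shown that $\HHint(\Lambda')$ contains $\pi\varpi^{-a}$ times this submodule, which has length $a\mu$. Now apply Theorem~\ref{thm dimension}.
\end{proof}

\section{B\'ezout's theorem and the components of $\Pic_\OO(\Lambda)$}

Let $\bar K$ be an algebraic closure of $K$. The degree of a closed subvariety $Y$ of pure dimension in an affine space over $\bar K$ is the degree of its projective closure. We use the following standard facts (see \cite[Section 2]{Heintz}):
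\begin{itemize}
\item A finite intersection of $Y$ with an affine subspace has at most $\deg Y$ points.
\item The degree is multiplicative on products.
\item If $Y$ is irreducible, the closure of its image under a linear map has degree at most $\deg Y$.
\end{itemize}

\begin{defi}
Let $\Lambda$ be an $\OO$-order in a separable $K$-algebra, and write $\bar K\otimes_\OO\Lambda\cong\prod_{i=1}^r M_{n_i}(\bar K)$. We define
$$
r(\Lambda)=r\qquad\textrm{and}\qquad\Delta(\Lambda)=\prod_{i=1}^r n_i^{\,n_i^2-1}.
$$
We write $X$ for the automorphism group of $\bar K\otimes_\OO\Lambda$, viewed as a subvariety of the vector space $\End_{\bar K}(\bar K\otimes_\OO\Lambda)$, and $X^\circ$ for the subgroup of inner automorphisms.
\end{defi}

The elements of $X^\circ$ have determinant one, and $X$ is a union of at most $r(\Lambda)!$ cosets of $X^\circ$. Hence both are closed in this vector space.

\begin{lemma}\label{lemma degree}
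Let $n=\rank\Lambda$. Then
$$
\deg X^\circ\leq\Delta(\Lambda)\leq n^{n/2}\qquad\textrm{and}\qquad\deg X\leq r(\Lambda)!\cdot\Delta(\Lambda)\leq n!.
$$
\end{lemma}
\begin{proof}
Let $Y_N=\{\Ad(g)\mid g\in\GL_N(\bar K)\}$. A general system of $N^2-1$ affine linear equations has $\deg Y_N$ solutions on $Y_N$. The matrix entries of $\det(g)\cdot\Ad(g)$ are forms of degree $N$ in $g$. So these solutions are isolated common zeros of $N^2-1$ forms of degree $N$ on $\mathbb P^{N^2-1}$, and B\'ezout's theorem gives
\begin{equation}\label{eqn degree}
\deg Y_N\leq N^{N^2-1}.
\end{equation}
Since $X^\circ=\prod_iY_{n_i}$, and each coset of $X^\circ$ is a linear translate of it, the bounds on the degrees follow.

We have $n=\sum_in_i^2$, so $\Delta(\Lambda)\leq\prod_i(n^{1/2})^{n_i^2}=n^{n/2}$. For the last inequality put $s_i=n_1^2+\cdots+n_i^2$ and $s_0=0$. As $s_{i-1}\geq i-1$ and $m!\geq m^{m/2}$ for all $m\geq 1$, we have
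$$
s_i!/s_{i-1}!\ \geq\ i\cdot(n_i^2)!\ \geq\ i\cdot n_i^{\,n_i^2}.
$$
Now take the product over $i$.
\end{proof}

\begin{prop}\label{prop large p}
If $\Lambda$ is an order in a separable $K$-algebra and $p>\Delta(\Lambda)$, then every derivation of $\Lambda$ is integrable.
\end{prop}
\begin{proof}
The group $X^\circ$ is defined over $K$; let $d$ be its dimension. Its schematic closure $\GG$ in the affine space $\End_\OO(\Lambda)$ is a flat closed subgroup scheme of $\SL(\Lambda)$, contained in $\AAA$. Let $\mathcal P$ be the schematic closure of $\GG$ in projective space over $\OO$. By flatness, the special fibre $\mathcal P_k$ has the same Hilbert polynomial as the generic fibre. It therefore has dimension $d$ and degree at most $\Delta(\Lambda)$. The group scheme $\GG_k$ is an open subscheme of $\mathcal P_k$ of dimension $d$, so its identity component has multiplicity at most $\Delta(\Lambda)$.

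By the structure theorem for group schemes over a perfect field \cite[III, \S3, no.~6]{DG}, the completed local ring of $\GG_k$ at the identity has the form
$$
k[[x_1,\ldots,x_d,y_1,\ldots,y_l]]/(y_1^{p^{a_1}},\ldots,y_l^{p^{a_l}})\qquad\textrm{with all }a_i\geq1.
$$
The multiplicity is thus $p^{a_1+\cdots+a_l}$. As $p>\Delta(\Lambda)$ we get $l=0$, so $\GG$ is smooth.

Since $\GG$ is closed in $\GL(\Lambda)$, its Lie algebra is a pure submodule of $\End_\OO(\Lambda)$. It spans $\Der(K\Lambda)$, so it equals $\Der(\Lambda)$. Finally, $\GG\to\AAA$ factors through $\HC$, which shows that $\Lie(\HC)=\Der(\Lambda)$.
\end{proof}

\begin{lemma}[{cf. \cite[Section 3]{OpenAI}}]\label{lemma count}
Let $M$ be a free $\OO$-module of finite rank, viewed as an affine space, and let $Y\subseteq\bar K\otimes_\OO M$ be a closed subvariety of pure dimension $d$. Let $\SC$ be a smooth $\OO$-scheme and let $\psi_1,\ldots,\psi_s:\SC\to M$ be morphisms such that
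\begin{enumerate}
\item the sets $\psi_i(\SC(\OO))$ are pairwise disjoint and contained in $Y$;
\item the reduction of each $\psi_i$ modulo $\pi$ has a differential of rank $d$ at some point $x_i\in\SC(k)$.
\end{enumerate}
Then $s\leq\deg Y$.
\end{lemma}
\begin{proof}
As $k$ is infinite, there is a linear map $\lambda:M\to\OO^d$ whose reduction is bijective on the images of all $s$ differentials. Then $\lambda\circ\psi_i$ is smooth on an open neighbourhood $\SC_i$ of $x_i$. Smooth maps are open, so the special fibre of $\SC_i$ maps onto a non-empty open subset of $\mathbb A^d_k$. Choose $\bar y\in k^d$ in the intersection of these $s$ open sets.

Let $y\in\OO^d$ be any lift of $\bar y$. The fibre of $\SC_i$ over $y$ is smooth over $\OO$ and has a $k$-point. By Hensel's lemma it has an $\OO$-point. Hence $Y\cap\lambda^{-1}(y)$ has at least $s$ points.

The lifts of $\bar y$ are Zariski-dense in $\bar K^d$, and $\dim Y=d$. So we can choose $y$ such that $Y\cap\lambda^{-1}(y)$ is finite, and then it has at most $\deg Y$ points.
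\end{proof}

\begin{thm}\label{thm components}
Let $\Lambda$ be an $\OO$-order of rank $n$ in a separable $K$-algebra, with basic order $\Lambda_0$. Assume that every derivation of $\Lambda$ is integrable; this holds if $\HH^1(\Lambda)=0$ or if $p>\Delta(\Lambda_0)$. Then $\Pic_\OO(\Lambda)$ has dimension $\length_\OO\HH^1(\Lambda)$, and the number of its connected components is at most
$$
r(\Lambda_0)!\cdot\Delta(\Lambda_0)\leq(\rank\Lambda_0)!\leq n!.
$$
If $\HH^1(\Lambda)=0$, then moreover $|\Picent(\Lambda)|\leq\Delta(\Lambda_0)$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop morita} we may assume $\Lambda=\Lambda_0$, so that $\Pic_\OO(\Lambda)=\Out_\OO(\Lambda)$. The sufficiency of the condition on $p$ is Proposition~\ref{prop large p}, and the dimension is given by Theorem~\ref{thm dimension}.

Let $\SC$ be the open subscheme of $\HC$ obtained by removing the non-identity components of $\HC_k$. By Theorem~\ref{thm dimension}, the number $s$ of components of $\Out_\OO(\Lambda)$ is the index of the subgroup $\SC(\OO)$ in $\Aut_\OO(\Lambda)$. Choose coset representatives $\alpha_1,\ldots,\alpha_s$, and define
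$$
\psi_i:\ \SC\longrightarrow\End_\OO(\Lambda):\ g\mapsto\alpha_i\circ g.
$$
By assumption $\Lie(\HC)=\Der(\Lambda)$, which is pure in $\End_\OO(\Lambda)$ of rank $\dim X$. So the differential of $\psi_i$ at the identity still has rank $\dim X$ modulo $\pi$. Lemma~\ref{lemma count} gives $s\leq\deg X$, and Lemma~\ref{lemma degree} bounds this degree.

If $\HH^1(\Lambda)=0$, let $\alpha_1,\ldots,\alpha_s$ instead represent the elements of $\Picent(\Lambda)$, and define $\psi_i$ on $\UU$ by $\psi_i(u)=\alpha_i\circ\Ad(u)$. The $\alpha_i$ fix the centre, so these maps take values in $X^\circ$ by the Skolem--Noether theorem. As $\ad(\Lambda)=\Der(\Lambda)$ is pure, Lemma~\ref{lemma count} applies again and gives $s\leq\deg X^\circ\leq\Delta(\Lambda)$.
\end{proof}

\begin{remark}
The bound $n!$ is attained, even by local orders. The commutative order $\Lambda=\OO\cdot1+\pi\OO^n\subseteq K^n$ has no non-zero derivations, and $\Pic_\OO(\Lambda)=\Aut_\OO(\Lambda)$ is the symmetric group of degree $n$.
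\end{remark}

Following \cite{EiseleGeometry}, a $\Lambda$-lattice $L$ is called \emph{rigid} if $\Ext^1_\Lambda(L,L)=0$.

\begin{thm}\label{thm rigid}
Let $\Lambda$ be any $\OO$-order and let $V$ be a $K\Lambda$-module of dimension $N\geq1$. There are at most $N^{N^2-1}$ isomorphism classes of rigid $\Lambda$-lattices $L$ with $KL\cong V$.
\end{thm}
\begin{proof}
Let $\rho_1,\ldots,\rho_s\in M=\Hom_\OO(\Lambda,M_N(\OO))$ be representations affording pairwise non-isomorphic lattices of this kind. Let $Y$ be the closure of their common $\GL_N(\bar K)$-orbit, which has dimension $d=N^2-\dim_K\End_{K\Lambda}(V)$. The orbit is the image of $Y_N$ under the linear map $\theta\mapsto\theta\circ\rho_1$. So $\deg Y\leq N^{N^2-1}$ by \eqref{eqn degree}.

Define $\psi_i:\GL_N\to M$ by $\psi_i(g)=\Ad(g)\circ\rho_i$. The image of its differential at the identity is the module of Hochschild $1$-coboundaries of $\Lambda$ with values in $M_N(\OO)$, which has rank $d$. By rigidity this is the module of all $1$-cocycles, so it is pure in $M$. Now apply Lemma~\ref{lemma count}.
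\end{proof}

\section{Every affine algebraic group is a Picard group}

Throughout this section $H$ is an affine group scheme of finite type over $k$. We first describe $H$ by linear data over $k$, and then encode these data in an order.

\begin{lemma}[cf. \cite{GordeevPopov, Milne}]\label{lemma linear data}
There are a finite-dimensional commutative $k$-algebra $R$ and non-zero subspaces $W_1=k\cdot1,W_2,\ldots,W_l$ of $R$ of pairwise different dimensions, with $l\geq2$, such that $H$ is isomorphic to the group scheme of those algebra automorphisms of $R$ which stabilise every $W_j$.
\end{lemma}
\begin{proof}
Embed $H$ as a closed subgroup scheme of $\SL_n$ with $n\geq2$. Let $P$ be the ring of polynomial functions on $n\times n$-matrices, and let $0\neq I\subseteq P$ be the ideal of $H$. The group $\GL_n$ acts on $P$ by $(gf)(x)=f(xg)$.

Suppose that $I$ is generated by $I_{\leq q}=I\cap P_{\leq q}$. Then $H$ is the stabiliser of $I_{\leq q}$ in $\GL_n$. Indeed, let $C$ be a commutative $k$-algebra. Elements of $H(C)$ preserve both $C\otimes I$ and the degree. Conversely, if $g\in\GL_n(C)$ stabilises $C\otimes I_{\leq q}$, then $f(g)=(gf)(1)=0$ for all $f\in I_{\leq q}$, so $g\in H(C)$.

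The degree one part of $P$ is a direct sum $P_1=E_1\oplus\cdots\oplus E_n$ of copies of the natural $\GL_n$-module. Let $E_{n+1}$ be the diagonal copy. Then $\GL_n$ is the subgroup scheme of $\GL(P_1)$ stabilising $E_1,\ldots,E_{n+1}$.

Take $q\geq n+2$ as above, and let $R=P/P_{>q}$, identified with $P_{\leq q}$ as a vector space. Consider the subspaces
$$
k\cdot1,\qquad P_1,\qquad E_i\oplus P_2\oplus\cdots\oplus P_{i+1}\quad(1\leq i\leq n+1),\qquad I_{\leq q}.
$$
Their dimensions are strictly increasing once $q$ is large enough. The automorphisms of $R$ which stabilise $P_1$ are the graded ones, and they form the group scheme $\GL(P_1)$. The next $n+1$ subspaces cut this down to $\GL_n$, and the last one cuts it down to $H$.
\end{proof}

\begin{defi}\label{defi order}
Let $J=\{\va,\vb,\vc,1,\ldots,l\}$. Put $V_\va=V_\vb=R$, and $V_x=k$ for all other $x\in J$. Define subspaces $U_{yx}\subseteq\Hom_k(V_x,V_y)$ as follows:
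\begin{enumerate}
\item $U_{xx}=k\cdot\id$ for all $x\in J$;
\item $U_{\vb\va}$ consists of the multiplications by elements of $R$;
\item $U_{\vc\va}$ consists of the linear forms on $R$ which vanish at $1$;
\item $U_{\vb j}=W_j\subseteq R=\Hom_k(k,R)$ for $1\leq j\leq l$;
\item $U_{yx}=0$ in all other cases.
\end{enumerate}
Choose free $\OO$-modules $F_x$ with $F_x/\pi F_x=V_x$, and put $F=\bigoplus_xF_x$. We define $\Lambda_H$ as the preimage of $\bigoplus_{x,y}U_{yx}$ in $\End_\OO(F)$.
\end{defi}

The product of any two off-diagonal pieces $U_{yx}$ is zero, so $\Lambda_H$ is an order in $\End_K(KF)$. Its quotient by the Jacobson radical is $k^J$. Hence $\Lambda_H$ is basic, and the projections $e_x$ onto the $F_x$ are primitive idempotents.

Let $N\subseteq\prod_x\GL(V_x)$ be the subgroup scheme stabilising all $U_{yx}$ under conjugation. It contains the torus $T=\mathbb G_m^J$ of scalars. It also contains $H$, acting naturally on $V_\va$ and $V_\vb$ and trivially on the other $V_x$.

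\begin{lemma}\label{lemma stabiliser}
We have $N(C)=T(C)\times H(C)$ for $C=k$ and for $C=k[\varepsilon]$.
\end{lemma}
\begin{proof}
Clearly $T(C)\cap H(C)=1$. Let $(g_x)\in N(C)$. As $U_{\vc\va}$ and $U_{\vb1}$ are stable, both $g_\va$ and $g_\vb$ stabilise the line $C\cdot1$. After multiplying by an element of $T(C)$ we may assume that $g_\va(1)=g_\vb(1)=1$, and that all other $g_x$ are trivial.

As $U_{\vb\va}$ is stable, for each $u\in C\otimes R$ there is a $u'\in C\otimes R$ with $g_\vb(uv)=u'\cdot g_\va(v)$ for all $v$. Setting $v=1$ gives $u'=g_\vb(u)$, and then setting $u=1$ gives $g_\vb=g_\va$. So $g_\va=g_\vb$ is an algebra automorphism. It stabilises every $W_j$, and hence lies in $H(C)$.
\end{proof}

\begin{thm}\label{thm realisation}
Let $\Lambda=\Lambda_H$. Then $\Pic_\OO(\Lambda)=\Out_\OO(\Lambda)\cong H_{\mathrm{red}}$ as perfect algebraic groups, and $\HH^1(\Lambda)\cong\Lie(H)$ as Lie algebras over $\OO$.
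\end{thm}
\begin{proof}
Since $\Lambda$ is basic, $\Pic_\OO(\Lambda)=\Out_\OO(\Lambda)$. Let $\alpha$ be an automorphism of $\Lambda$. After modifying it by an inner automorphism, we have $\alpha(e_x)=e_{\sigma x}$ for a permutation $\sigma$ of $J$. By the Skolem--Noether theorem, $\alpha=\Ad(g)$ for some $g\in\GL(KF)$.

The radical of $e_x\Lambda e_x=\OO+\pi\End_\OO(F_x)$ is $\pi\End_\OO(F_x)$. So $\alpha$ maps $\End_\OO(F_x)$ onto $\End_\OO(F_{\sigma x})$, which implies $gF_x=\pi^{h_x}F_{\sigma x}$ for some integer $h_x$. For $x\neq y$ let $m_{yx}$ be the largest integer with $e_y\Lambda e_x\subseteq\pi^{m_{yx}}\Hom_\OO(F_x,F_y)$. It is $0$ if $U_{yx}\neq0$, and $1$ otherwise. Applying $\alpha$ gives
\begin{equation}\label{eqn exponents}
m_{\sigma y,\sigma x}=m_{yx}+h_y-h_x.
\end{equation}
Therefore $\sigma$ preserves $m_{yx}+m_{xy}$. This sum is $1$ on the edges of the tree with edges $\{\va,\vb\}$, $\{\va,\vc\}$ and $\{\vb,j\}$ for $1\leq j\leq l$, and it is $2$ on all other pairs. So $\sigma$ is an automorphism of this tree. As $\vb$ has valency $l+1\geq3$ and $\va$ has valency $2$, it fixes $\va$, $\vb$ and $\vc$.

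By \eqref{eqn exponents}, $\alpha$ now maps $\Hom_\OO(F_j,F_\vb)$ onto $\Hom_\OO(F_{\sigma j},F_\vb)$. Comparing the colengths of $e_\vb\Lambda e_j$ and $e_\vb\Lambda e_{\sigma j}$ in these lattices gives $\dim W_j=\dim W_{\sigma j}$. Hence $\sigma=\id$, and \eqref{eqn exponents} shows that all $h_x$ are equal. After rescaling, $g$ lies in $\prod_x\GL(F_x)$.

An element of $\prod_x\GL(F_x)$ normalises $\Lambda$ if and only if it lies in the preimage $\tilde N$ of $N(k)$. It induces an inner automorphism if and only if it lies in $K^\times\Lambda^\times\cap\GL(F)=\Lambda^\times$, that is, if and only if its reduction lies in $T(k)$. By Lemma~\ref{lemma stabiliser} we obtain $\Out_\OO(\Lambda)\cong H(k)$.

To see that this isomorphism is algebraic, let $m$ be large, and let $\tilde N_m$ be the image of $\tilde N$ in $\GL(F/\pi^{m+1}F)$. This is an algebraic group. It acts algebraically on $\Lambda/\pi^m\Lambda$, which is a subquotient of $\End_\OO(F/\pi^{m+1}F)$. We thus have surjective morphisms from $\tilde N_m$ onto $\Out_\OO(\Lambda)\subseteq\Out_\OO(\Lambda/\pi^m\Lambda)$ and onto $H_{\mathrm{red}}$, and they have the same kernel. This proves the first assertion.

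Now let $\delta$ be a derivation of $\Lambda$. After subtracting an inner derivation, we have $\delta(e_x)=0$ for all $x$. Then $\delta=\ad(\xi)$ for some $\xi=(\xi_x)\in\prod_x\End_K(KF_x)$. For every matrix unit $E_{ij}$ of $\End_\OO(F_x)$ we have $[\xi_x,\pi E_{ij}]\in\OO+\pi\End_\OO(F_x)$, so the off-diagonal entries of $[\xi_x,E_{ij}]$ lie in $\OO$. Taking $i=j$ shows that the off-diagonal entries of $\xi_x$ lie in $\OO$. Taking $i\neq j$ shows that the differences of its diagonal entries lie in $\OO$. Hence $\xi_x=c_x+\xi'_x$ with $c_x\in K$ and $\xi'_x\in\End_\OO(F_x)$.

On $\Hom_K(KF_x,KF_y)$ the operators $\ad(\xi)$ and $\ad(\xi')$ each preserve a lattice, so they have integral eigenvalues. They differ by the scalar $c_y-c_x$, which must therefore lie in $\OO$. So we may assume that $\xi\in\prod_x\End_\OO(F_x)$.

For such a $\xi$, the derivation $\ad(\xi)$ preserves $\Lambda$ if and only if the reduction of $\xi$ lies in $\Lie(N)$. It is inner if and only if $\xi\in(K+\Lambda)\cap\End_\OO(F)=\Lambda$, that is, if and only if the reduction lies in $\Lie(T)$. By Lemma~\ref{lemma stabiliser}, $\HH^1(\Lambda)\cong\Lie(N)/\Lie(T)\cong\Lie(H)$.
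\end{proof}

\begin{corollary}
For all integers $0\leq d\leq d'$ there is an $\OO$-order $\Lambda$ in a matrix algebra over $K$ with $\dim\Pic_\OO(\Lambda)=d$ and $\length_\OO\HH^1(\Lambda)=d'$.
\end{corollary}
\begin{proof}
Take $H=\mathbb G_m^d\times\mu_p^{d'-d}$.
\end{proof}

\section{Picard groups of blocks}

Let $G$ be a finite group and let $B$ be a block of $\OO G$. We do not assume that $K$ is a splitting field. Let $k(B)$ be the number of absolutely irreducible characters in $B$. For each such character $\chi$, let $n_\chi$ be the sum of the entries in the corresponding row of the decomposition matrix. Then $c(B)=\sum_\chi n_\chi^2$ is the sum of the entries of the Cartan matrix.

\begin{corollary}\label{corollary blocks}
We have
$$
|\Picent(B)|\leq\prod_\chi n_\chi^{\,n_\chi^2-1}\qquad\textrm{and}\qquad|\Pic_\OO(B)|\leq k(B)!\cdot\prod_\chi n_\chi^{\,n_\chi^2-1}\leq c(B)!.
$$
Moreover, there is a finite extension $\OO'$ of $\OO$ such that $\Pic_{\OO'}(\OO'\otimes_\OO B)\to\Pic_{\OO''}(\OO''\otimes_\OO B)$ is an isomorphism for every finite extension $\OO''$ of $\OO'$.
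\end{corollary}
\begin{proof}
The module $\HH^1(B)$ is a direct summand of
$$
\HH^1(\OO G)\cong\bigoplus_g\Hom(C_G(g),\OO)=0,
$$
where $g$ runs over representatives of the conjugacy classes of $G$. The basic order $B_0$ of $B$ satisfies $\bar K\otimes_\OO B_0\cong\prod_\chi M_{n_\chi}(\bar K)$. So the bounds follow from Theorem~\ref{thm components}.

The same bounds hold over every finite extension of $\OO$. Extension of scalars is injective on Picard groups by the Krull--Schmidt theorem. It therefore suffices to choose $\OO'$ such that $|\Pic_{\OO'}(\OO'\otimes_\OO B)|$ is maximal.
\end{proof}

\begin{remark}
Any bound on $c(B)$ in terms of the order of a defect group $D$ now yields a bound on $|\Pic_\OO(B)|$ which depends only on $|D|$, and not on $\OO$. Such a bound on $c(B)$ is stated in \cite[Section 2]{OpenAI}, as a consequence of the proof of Donovan's conjecture in its companion preprint. None of the results above depends on it.
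\end{remark}

\begin{thebibliography}{99}

\bibitem{Artin}
M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem{BKL}
R.~Boltje, R.~Kessar and M.~Linckelmann, \emph{On Picard groups of blocks of finite groups}, J. Algebra \textbf{558} (2020), 70--101.

\bibitem{BLR}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{BriggsRubio}
B.~Briggs and L.~Rubio y Degrassi, \emph{On the Lie algebra structure of integrable derivations}, arXiv:2205.01660.

\bibitem{DG}
M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson and North-Holland, 1970.

\bibitem{EiselePicard}
F.~Eisele, \emph{The Picard group of an order and K\"ulshammer reduction}, Algebr. Represent. Theory \textbf{24} (2021), 505--518; arXiv:1807.05110.

\bibitem{EiseleGeometry}
F.~Eisele, \emph{On the geometry of lattices and finiteness of Picard groups}, J. Reine Angew. Math. \textbf{782} (2022), 219--233; arXiv:1908.00129.

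\bibitem{FGM}
D.~R. Farkas, C.~Geiss and E.~N. Marcos, \emph{Smooth automorphism group schemes}, in: Representations of algebras (S\~ao Paulo, 1999), Lecture Notes in Pure and Appl. Math. \textbf{224}, Dekker, 2002, 71--89.

\bibitem{Gerstenhaber}
M.~Gerstenhaber, \emph{On the deformation of rings and algebras}, Ann. of Math. \textbf{79} (1964), 59--103.

\bibitem{GordeevPopov}
N.~L. Gordeev and V.~L. Popov, \emph{Automorphism groups of finite dimensional simple algebras}, Ann. of Math. \textbf{158} (2003), 1041--1065.

\bibitem{Greenberg}
M.~J. Greenberg, \emph{Schemata over local rings I, II}, Ann. of Math. \textbf{73} (1961), 624--648, and \textbf{78} (1963), 256--266.

\bibitem{Heintz}
J.~Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. \textbf{24} (1983), 239--277.

\bibitem{HertweckKimmerle}
M.~Hertweck and W.~Kimmerle, \emph{On principal blocks of $p$-constrained groups}, Proc. London Math. Soc. \textbf{84} (2002), 179--193.

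\bibitem{LLR}
Q.~Liu, D.~Lorenzini and M.~Raynaud, \emph{N\'eron models, Lie algebras, and reduction of curves of genus one}, Invent. Math. \textbf{157} (2004), 455--518.

\bibitem{Milne}
J.~S. Milne, \emph{Algebraic groups as automorphism groups of algebras}, arXiv:2012.05708.

\bibitem{OpenAI}
OpenAI, \emph{Integral Donovan finiteness over Witt vectors}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Serre}
J.-P. Serre, \emph{Groupes proalg\'ebriques}, Publ. Math. IH\'ES \textbf{7} (1960), 5--67.

\end{thebibliography}

\end{document}
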